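\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\reptitle}{}
\newtheorem*{repinner}{\reptitle}
\newenvironment{repeated}[2]{\renewcommand{\reptitle}{#1~\ref{#2}}\begin{repinner}}{\end{repinner}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\End}{End}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathfrak B}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\Hr}{\widetilde H}

\begin{document}

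\title[The growth of distributive homology]{Distributive homology grows as conjectured,\\ but only asymptotically}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Rank Growth Conjecture of Przytycki and Sikora predicts that the one-term Betti numbers of a finite shelf $X$ are eventually multiplied by $|X|$ in each degree. We disprove it and prove its asymptotic form. The one-term complex of any finite shelf, and of any Yang--Baxter operator, factors as the Koszul complex of a Nichols algebra tensored with a graded vector space. It follows that the Betti numbers either all vanish or are asymptotic to $c|X|^n$ with $c>0$, and the same dichotomy holds for $p$-torsion. The exact law fails for a spindle with six elements. More generally, the homology of finite spindles encodes the Hilbert series of finitely presented graded rings. Hence $c$ can be transcendental, and one finite spindle can have torsion at every prime.
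\end{abstract}

\maketitle

\section{Introduction}

A shelf is a set with a self-distributive operation. The differential of rack homology is a difference of two simpler differentials, and the one built from the shelf operation alone defines the \emph{one-term distributive homology} \cite{Prz1,PS}. All multiterm theories are assembled from such differentials. One-term homology is trivial for racks but large for many other shelves. The first computations led Przytycki and Sikora \cite{PS} to conjecture that for a finite shelf $X$ it has no torsion, and that
\begin{equation}\label{eq:conj}
	\rk H_{n+1}(X)=|X|\cdot\rk H_n(X)\qquad\text{for } n\geqslant |X|-2.
\end{equation}
Torsion was found by Crans, Przytycki and Putyra \cite{CPP}. The law \eqref{eq:conj}, known as the \emph{Rank Growth Conjecture}, holds for the family of spindles computed in that paper. The paper also proposes a \emph{normalized} version, in which the normalized homology of a spindle eventually grows by the factor $|X|-1$. Przytycki and Putyra \cite{PP} then expressed the degenerate homology through the normalized one. This ties the two growth questions together without answering either, and to our knowledge both have remained open.

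The theorem of \cite{PP} removes from the complex the sequences with a repetition. Our starting point is that one can remove the entire kernel of the quantum symmetrizer. What is left is the Nichols algebra $\B$ of the shelf. This step needs neither idempotency nor invertibility, and works for linear solutions of the Yang--Baxter equation as well. We quote it here in its basic case.

\begin{repeated}{Theorem}{thm:factor}
Let $M$ be a module over a Yang--Baxter operator. Its one-term complex is isomorphic to $(M\otimes\B)\otimes K$, where $M\otimes\B$ is the Koszul complex of the Nichols algebra and $K$ is a graded algebra with zero differential that does not depend on $M$.
\end{repeated}

The factor $K$ takes up a positive proportion of all chains, so one nonzero homology class forces maximal growth. Write $h_n(X;k)$ for the dimension of the reduced homology $\Hr_n(X;k)$.

\begin{repeated}{Theorem}{thm:growth}
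Let $X$ be a shelf with $m\geqslant2$ elements and $k$ a field. Then
\[
	h_n(X;k)=c\,m^n+O\big((m-1)^n\big)
\]
for a constant $c=c(X;k)$, which is positive unless $\Hr_n(X;k)=0$ for all $n$.
\end{repeated}

The existence of $c$ is elementary, and the content of the theorem is its positivity. Likewise, if $p$-torsion occurs in one degree, then the number of $p$-primary summands is asymptotic to a positive multiple of $m^n$ (Theorem~\ref{thm:torsion}). However, the error term cannot be dropped.

\begin{repeated}{Corollary}{cor:six}
There is a spindle with six elements such that $\rk\Hr_{n+1}=6\rk\Hr_n+(-1)^n$ for all $n\geqslant0$. There is a spindle with eight elements such that $\rk\Hr^N_{n+1}=7\rk\Hr^N_n+(-1)^n$ for all $n\geqslant1$. Thus both growth conjectures are false.
\end{repeated}

One might hope to repair \eqref{eq:conj} with a longer recurrence. This is impossible, because finite spindles are as complicated as finitely presented graded rings.

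\begin{repeated}{Theorem}{thm:universal}
Let $A$ be a graded ring given by $g$ generators of degree one and finitely many relations of degree $e\geqslant2$. One can construct a spindle $X$ with $m>g$ elements and a Laurent polynomial $f\in\Z[t^{\pm1}]$ such that for every field $k$
\[
	\sum_{n\geqslant0}h_n(X;k)\,t^n=\frac{t^{2-e}(1-gt)^2A_k(t)+f(t)}{(1+t)(1-mt)},
\]
where $A_k(t)$ is the Hilbert series of $A\otimes k$.
\end{repeated}

We deduce that the constant $c(X;\Q)$ can be transcendental, that the Betti numbers need not satisfy any linear recurrence, and that a single finite spindle can have torsion at all primes (Corollary~\ref{cor:wild}). Rack homology behaves differently: for a finite rack only primes dividing the order of the inner automorphism group occur \cite{EG}, and for a finite connected quandle this order annihilates the torsion \cite{SF}.

The closest earlier results to Theorem~\ref{thm:factor} are \cite[Theorem~6.3]{PP} and a theorem of Tian, Wang and Zhang \cite{TWZ}, who obtained the factorization for the $sl_m$ operators over $\mathbb C(y)$ by diagonalizing a shuffle operator. Our proof adapts the freeness argument of Milnor and Moore \cite[\S4]{MM} and uses Lebed's description of the differential by quantum shuffles \cite{Leb}. The algebra $K$ was studied by Kharchenko \cite{Kha}, and Koszul complexes of Nichols algebras appear in \cite{ETW}. Our examples are modeled on the block spindles of \cite{CPP}, in which many elements act as constant maps. Theorem~\ref{thm:universal} is in the spirit of Anick's work on loop spaces \cite{Ani}, and the transcendence of $c$ parallels results on $L^2$-Betti numbers \cite{Aus,Gra}.

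\subsection*{Outline}
Section~\ref{sec:defs} fixes notation. The factorization is proved in Section~\ref{sec:nichols} and applied to growth in Section~\ref{sec:growth}. In Section~\ref{sec:examples} we build shelves from transition tables and obtain the counterexamples. Section~\ref{sec:rings} encodes graded rings in such tables. A standard computation with positive braids is left to Appendix~\ref{sec:braids}.

\section{Distributive and Yang--Baxter homology}\label{sec:defs}

\begin{definition}
A \emph{shelf} is a nonempty set $X$ with an operation $\star$ satisfying $(x\star y)\star z=(x\star z)\star(y\star z)$. It is a \emph{spindle} if also $x\star x=x$ for all $x$.
\end{definition}

All shelves in this paper are finite. The reduced one-term homology $\Hr_n(X)$ is the homology of the groups $\Z X^{n+1}$, $n\geqslant-1$, with the differential
\[
	\partial(x_0,\dots,x_n)=\sum_{i=0}^n(-1)^i(x_0\star x_i,\dots,x_{i-1}\star x_i,\,x_{i+1},\dots,x_n).
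\]
It agrees with the unreduced homology $H_n(X)$ for $n\geqslant1$. Given a field $k$ we put
\[
	h_n(X;k)=\dim\Hr_n(X;k),\qquad P_X(t)=\sum_{n\geqslant0}h_n(X;k)\,t^n.
\]

For a spindle with $m$ elements, dividing by the sequences with $x_i=x_{i+1}$ for some $i$ gives the normalized complex $C^N$, with reduced homology $\Hr^N$ and Poincar\'e series $P^N_X(t)$. The group $C^N_p$ has rank $m(m-1)^p$. By \cite[Theorems~2.7 and~6.3]{PP},
\[
	\Hr_n(X;k)\cong\Hr^N_n(X;k)\oplus\bigoplus_{p+q=n-2}\Hr_q(X;k)\otimes C^N_p,
\]
and therefore
\begin{equation}\label{eq:normalized}
	P^N_X(t)=\frac{(1+t)(1-mt)}{1-(m-1)t}\,P_X(t).
\end{equation}

We need coefficients, and it costs nothing to work with linear operators. Let $V$ be a vector space of finite dimension $m$ over $k$. We write $T=\bigoplus T_n$, $T_n=V^{\otimes n}$, for its tensor algebra, denote the product by juxtaposition, and write $|w|=n$ for $w\in T_n$.

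\begin{definition}
A \emph{Yang--Baxter operator} is a linear map $\sigma\colon V\otimes V\to V\otimes V$, not necessarily invertible, with $\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2$. Here $\sigma_i$ applies $\sigma$ to the tensor factors $i$ and $i+1$. A \emph{module} over $\sigma$ is a vector space $M$ with a bilinear map $(u,v)\mapsto u\cdot v$ from $M\times V$ to $M$, such that the map $u\otimes v\otimes v'\mapsto(u\cdot v)\cdot v'$ is unchanged by precomposition with $\id\otimes\sigma$.
\end{definition}

For $\lambda\in V^*$ define $\partial_\lambda\colon T_n\to T_{n-1}$ by
\[
	\partial_\lambda=(\lambda\otimes\id)\,U_n,\qquad U_n=\sum_{i=1}^n(-1)^{i-1}\sigma_1\sigma_2\cdots\sigma_{i-1},
\]
and put $\partial_\lambda(1)=0$. The \emph{one-term complex} of $M$ \cite{Leb,Prz2} is $C(M)=M\otimes T$ with
\begin{equation}\label{eq:diff}
	\partial(u\otimes w)=\sum_i u\cdot v_i\otimes\partial_{\lambda_i}w,
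\end{equation}
where $(v_i)$ and $(\lambda_i)$ are dual bases. Its homology is denoted by $H_n(M)$.

\begin{example}\label{ex:shelf}
A shelf $X$ gives the operator $\sigma(x\otimes y)=y\otimes(x\star y)$ on $V=kX$. Write $\partial_x$ for the operator attached to the functional $\delta_x$ dual to $x\in X$. Then $\partial_x(y)=\delta_x(y)$ and
\begin{equation}\label{eq:leibniz}
	\partial_x(ww')=\partial_x(w)\,w'+(-1)^{|w|}(w\star x)\,\partial_x(w'),
\end{equation}
where $w\star x$ is computed letter by letter. The trivial module is $k$ with $1\cdot x=1$. For it we have $\partial=\sum_x\partial_x$ and $H_{n+1}(k)=\Hr_n(X;k)$.
\end{example}

\section{The Nichols complex}\label{sec:nichols}

For a permutation $\pi$ with a reduced expression $s_{i_1}\cdots s_{i_\ell}$ put $[\pi]=(-1)^\ell\sigma_{i_1}\cdots\sigma_{i_\ell}$. This does not depend on the expression. The \emph{quantum symmetrizer} is $\Omega_n=\sum_{\pi\in\Sym_n}[\pi]$, and
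\[
	\B=\bigoplus_n T_n/\ker\Omega_n,\qquad B(t)=\sum_n\rk(\Omega_n)\,t^n
\]
are the \emph{Nichols algebra} of $(V,-\sigma)$ and its Hilbert series \cite{AS}. We keep this name when $\sigma$ is not invertible.

When only some vectors act on $M$, a smaller object than $\B$ is enough. This will matter in Sections~\ref{sec:examples} and~\ref{sec:rings}.

\begin{definition}
A subspace $W\subset V^*$ is \emph{admissible} if for each $\lambda\in W$ the map $(\lambda\otimes\id)\sigma\colon V\otimes V\to V$ is a sum of maps $\alpha\otimes\lambda'$ with $\alpha\in\End V$ and $\lambda'\in W$. A module $M$ is \emph{supported} on $W$ if every vector annihilated by $W$ acts on $M$ as zero.
\end{definition}

The whole space $V^*$ is admissible and supports every module. For a shelf we have $(\delta_x\otimes\id)\sigma=(-\star x)\otimes\delta_x$. So every subset of $X$ spans an admissible subspace, which we denote by the same letter as the subset.

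Fix an admissible $W$. Let $\D=\bigoplus\D_n\subset\End T$ be the unital algebra generated by the operators $\partial_\lambda$ with $\lambda\in W$, graded so that $\D_n$ lowers degrees by $n$. Write $D(t)$ for its Hilbert series. The space of \emph{constants} is
\[
	K=\{h\in T:\ \partial_\lambda h=0\text{ for all }\lambda\in W\}.
\]

\begin{lemma}\label{lem:linear}
We have $d(wh)=d(w)h$ for all $d\in\D$, $w\in T$ and $h\in K$. In particular, $K$ is a graded subalgebra of $T$.
\end{lemma}

\begin{proof}
We may assume $d=\partial_\lambda$, $w\in T_j$ and $h\in T_n$ with $n\geqslant1$. Splitting the sum that defines $U_{j+n}$ after its $j$-th term gives
\[
	\partial_\lambda(wh)=\partial_\lambda(w)h+(-1)^j(\lambda\otimes\id)\,\sigma_1\cdots\sigma_j\,(w\otimes U_nh).
\]
By admissibility and induction on $j$, the map $(\lambda\otimes\id)\sigma_1\cdots\sigma_j\colon T_j\otimes V\to T_j$ is a sum of maps $\alpha\otimes\lambda'$ with $\lambda'\in W$. So the last term is a sum of products $\pm\alpha(w)\,\partial_{\lambda'}(h)$, and these vanish.
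\end{proof}

The next lemma is proved in Appendix~\ref{sec:braids}.

\begin{lemma}\label{lem:faithful}
An element of $\D_n$ that vanishes on $T_n$ is zero. If $W=V^*$, then the restrictions of elements of $\D_n$ to $T_n$ are exactly the functionals that vanish on $\ker\Omega_n$.
\end{lemma}

Let $\D^\vee=\bigoplus\D_n^*$, and let $\partial_\lambda$ act on it by $(\partial_\lambda\varphi)(d)=\varphi(d\,\partial_\lambda)$ for $\lambda\in W$. Sending $w\in T_n$ to the functional $d\mapsto d(w)$ on $\D_n$ defines a map $\mathrm{ev}\colon T\to\D^\vee$. It commutes with these $\partial_\lambda$, and it is onto by Lemma~\ref{lem:faithful}.

If $M$ is supported on $W$, then the sum \eqref{eq:diff} can be taken over a basis of $W$. Hence the same formula makes
\[
	C^W(M)=M\otimes\D^\vee
\]
a quotient complex of $C(M)$. For $W=V^*$ we have $\D^\vee=\B$ and $D(t)=B(t)$, and $C^W(M)=M\otimes\B$ is the Koszul complex of the Nichols algebra.

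\begin{theorem}\label{thm:factor}
Let $M$ be supported on an admissible subspace $W$. There is an isomorphism of complexes of right $K$-modules
\[
	C(M)\cong C^W(M)\otimes K,
\]
where the differential on the right acts on the first factor only. The Hilbert series of $K$ is $1/\big((1-mt)D(t)\big)$.
\end{theorem}

\begin{proof}
Choose a graded linear section $s\colon\D^\vee\to T$ of $\mathrm{ev}$ and a graded linear retraction $r\colon T\to K$. Each $\D_n$ has finite dimension, so $\D^\vee\otimes K$ is the space of linear maps $\D\to K$ that vanish on $\D_n$ for large $n$. Define degree-preserving maps
\begin{align*}
	\Phi&\colon T\to\D^\vee\otimes K, & \Phi(w)(d)&=r(dw),\\
	\mu&\colon\D^\vee\otimes K\to T, & \mu(\varphi\otimes h)&=s(\varphi)\,h.
\end{align*}
Since $\Phi(\partial_\lambda w)(d)=\Phi(w)(d\,\partial_\lambda)$, we have $\Phi\,\partial_\lambda=(\partial_\lambda\otimes\id)\,\Phi$ for $\lambda\in W$.

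The map $\Phi$ is injective. Given $w\neq0$, take the largest $n$ with $\D_nw\neq0$, and choose $d\in\D_n$ with $dw\neq0$. Then $dw\in K$, so that $\Phi(w)(d)=dw\neq0$.

Now let $\varphi\in\D_n^*$, $h\in K$ and $d\in\D_j$. By Lemma~\ref{lem:linear},
\[
	\Phi\big(\mu(\varphi\otimes h)\big)(d)=r\big(d(s(\varphi))\,h\big).
\]
This is zero for $j>n$ and equals $\varphi(d)h$ for $j=n$. Thus $\Phi\mu(\varphi\otimes h)$ is $\varphi\otimes h$ plus terms whose first factor has degree less than $n$. Consequently $\Phi\mu$ is bijective. As $\Phi$ is injective, both $\Phi$ and $\mu$ are bijective.

The bijectivity of $\mu$ gives the Hilbert series of $K$. It also gives a decomposition $T=K\oplus s(\D^\vee_{>0})K$ of right $K$-modules. The map $\mu$ does not depend on $r$, so we may take for $r$ the projection onto the first summand. Then $\Phi$ is $K$-linear by Lemma~\ref{lem:linear}, and $\id_M\otimes\Phi$ is the required isomorphism.
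\end{proof}

\begin{corollary}\label{cor:series}
The homology $H_*(M)$ is a free right $K$-module. If $M$ has finite dimension and $\eta(t)$ is the Poincar\'e series of the homology of $C^W(M)$, then
\[
	\sum_n\dim H_n(M)\,t^n=\frac{\eta(t)}{(1-mt)\,D(t)}.
\]
\end{corollary}

\begin{remark}
Each $1-\sigma_i$ is a right factor of $\Omega_n$. For a spindle, sequences with a repetition therefore lie in $\ker\Omega_n$, and $M\otimes\B$ is a quotient of the normalized complex.
\end{remark}

\section{Asymptotic growth}\label{sec:growth}

In this section $W=V^*$, and we write $b_n=\dim\D_n=\rk\Omega_n$.

\begin{lemma}\label{lem:radius}
If $m\geqslant2$ and $\sigma$ fixes a nonzero vector, then $B(t)$ has radius of convergence greater than $1/m$. This applies to every shelf with $m\geqslant2$ elements.
\end{lemma}

\begin{proof}
We have $\Omega_2=1-\sigma$, so $b_2\leqslant m^2-1$. The algebra $\D$ is generated in degree one, so $b_{i+j}\leqslant b_ib_j$. Hence $b_n\leqslant m(m^2-1)^{n/2}$. For a shelf, $\sigma$ is induced by a self-map of the finite set $X^2$, and the sum of a periodic orbit is a nonzero fixed vector.
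\end{proof}

\begin{theorem}\label{thm:growth}
Let $X$ be a shelf with $m\geqslant2$ elements and $k$ a field. Then
\[
	h_n(X;k)=c\,m^n+O\big((m-1)^n\big)
\]
for a constant $c=c(X;k)$, which is positive unless $\Hr_n(X;k)=0$ for all $n$.
\end{theorem}

\begin{proof}
In the complex $C(k)=T$, formula \eqref{eq:leibniz} gives
\begin{equation}\label{eq:append}
	\partial(wx)=\partial(w)\,x+(-1)^{|w|}\,w\star x.
\end{equation}
So $w\mapsto w\star x$ is a null-homotopic chain map. If $-\star x$ is a bijection of $X$ for some $x$, then the homology vanishes and we take $c=0$.

Otherwise every set $X\star x$ has at most $m-1$ elements. Let $r_n$ be the rank of $\partial\colon T_n\to T_{n-1}$. By \eqref{eq:append}, the differential on $T_{n+1}=T_n\otimes V$ differs from $\partial\otimes\id$ by a map of rank at most $m(m-1)^n$. Thus $|r_{n+1}-mr_n|\leqslant m(m-1)^n$. Since $h_n=m^{n+1}-r_{n+1}-r_{n+2}$, we get $h_{n+1}-mh_n=O((m-1)^n)$. Dividing by $m^{n+1}$ and summing a geometric series shows that $h_n/m^n$ converges to some $c$, with the stated error.

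It remains to see when $c$ vanishes. We apply Corollary~\ref{cor:series} to $M=k$. The coefficients of $\eta$ lie between $0$ and those of $B$, so by Lemma~\ref{lem:radius} both series converge beyond $1/m$. Therefore
\[
	c=\lim_{t\uparrow1/m}(1-mt)P_X(t)=m\,\frac{\eta(1/m)}{B(1/m)}.
\]
This is zero only if $\eta=0$, and then $P_X=0$.
\end{proof}

\begin{theorem}\label{thm:torsion}
Let $X$ be a shelf with $m\geqslant3$ elements and $p$ a prime. Let $\tau_n$ be the number of cyclic summands in the $p$-primary part of $\Hr_n(X)$. Then
\[
	\tau_n=c_p\,m^n+O\big((m-1)^n\big),
\]
and $c_p>0$ unless $\tau_n=0$ for all $n$.
\end{theorem}

\begin{proof}
The universal coefficient theorem gives $\tau_n+\tau_{n-1}=h_n(X;\F_p)-h_n(X;\Q)$. By Theorem~\ref{thm:growth}, the estimate follows with $c_p=\frac{m}{m+1}\big(c(X;\F_p)-c(X;\Q)\big)$.

Suppose $\tau_j>0$. Choose a torsion class $\alpha\in\Hr_j(X)$ whose reduction $\bar\alpha$ modulo $p$ is nonzero. Let $K_\Z$ be the common kernel of the operators $\partial_x$ on the tensor ring of $\Z X$. It is a direct summand in each degree. So $K_\Z\otimes\F_p$ embeds in the algebra of constants $K_{\F_p}$, and it has the Hilbert series of $K_\Q$.

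By \eqref{eq:leibniz}, right multiplication by $h\in K_\Z$ is a chain map. Thus $\alpha h$ is a torsion class, with reduction $\bar\alpha\bar h$. The homology over $\F_p$ is a free $K_{\F_p}$-module, and $K_{\F_p}\subset T$ has no zero divisors. Hence $\bar h\mapsto\bar\alpha\bar h$ is injective. The reductions of torsion classes of degree $n$ form a space of dimension $\tau_n$. We conclude that, coefficient by coefficient,
\[
	\sum_n\tau_nt^n\geqslant\frac{t^j}{(1-mt)\,B_\Q(t)},
\]
where $B_\Q$ is computed over $\Q$. Multiplying by $1-mt$ and letting $t\uparrow1/m$ gives $c_p\geqslant m^{-j}/B_\Q(1/m)>0$.
\end{proof}

The estimate based on \eqref{eq:append} is special to shelves, but the dichotomy is not.

\begin{proposition}
Let $\sigma\neq\id$ be a Yang--Baxter operator that fixes a nonzero vector, and let $M$ be a module of finite dimension. Either $H_*(M)=0$, or $\dim H_n(M)=c\,m^n+O(\rho^n)$ with $c>0$ and $\rho<m$.
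\end{proposition}

\begin{proof}
The hypotheses force $m\geqslant2$. By Corollary~\ref{cor:series} and Lemma~\ref{lem:radius}, it is enough to show that $B(t)$ has no zeros in the disc $|t|\leqslant1/m$. Indeed, $\eta/B$ is then holomorphic on a larger disc, and $c=\eta(1/m)/B(1/m)$.

Write $(1-mt)B(t)=1-\sum_{n\geqslant1} y_nt^n$. Then $y_n=mb_{n-1}-b_n\geqslant0$ and $\sum y_nm^{-n}=1$. Let $R\subset V^*\otimes V^*$ be the space of quadratic relations of $\D$. The hypotheses say that $R$ is neither zero nor everything, so $y_2>0$. If $y_3$ were zero, the space of cubic relations would be $V^*\otimes R$, and so $R\otimes V^*\subset V^*\otimes R$. Using this twice gives $R\otimes(V^*)^{\otimes2}\subset(V^*)^{\otimes2}\otimes R$, which is impossible for such an $R$. Hence $y_3>0$.

Now if $|t|\leqslant1/m$ and $\sum y_nt^n=1$, then $t^2=m^{-2}$ and $t^3=m^{-3}$, so $t=1/m$. But $B(1/m)>0$.
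\end{proof}

\section{Counterexamples to the exact law}\label{sec:examples}

\begin{definition}
A \emph{table} over a shelf $Z$ consists of finite sets $Y_0$, $Y_1$, an extra point $o$, and a function $\theta\colon Y_0\times Z\to Y_1\sqcup\{o\}$. Put $Y=Y_0\sqcup Y_1\sqcup\{o\}$. The \emph{shelf of the table} is $X=Z\sqcup Y$, with the operation of $Z$ extended by
\[
	x\star y=y\quad(x\in X,\ y\in Y),\qquad
	y\star z=\begin{cases}\theta(y,z)&\text{if }y\in Y_0,\\ o&\text{if }y\in Y_1\cup\{o\}\end{cases}\quad(z\in Z).
\]
\end{definition}

We check that $(a\star b)\star c=(a\star c)\star(b\star c)$. If $c\in Y$, both sides equal $c$. If $c\in Z$ and $b\in Y$, both equal $b\star c$. If $b,c\in Z$ and $a\in Y$, both equal $o$. The remaining case holds in $Z$. Clearly $X$ is a spindle when $Z$ is one.

Let $W\subset Z$ be a subset such that $\theta(y,z)=o$ whenever $z\notin W$. Let $\D$ be the algebra generated by the operators $\partial_z$, $z\in W$, on the tensor algebra of $kZ$. The table presents a graded left $\D$-module $Q$. Its generators are the elements of $Y_0$, placed in degree zero, and it has one relation
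\[
	\sum_{(y,z):\ \theta(y,z)=y'}\partial_z\,y=0
\]
for each $y'\in Y_1$. Let $Q(t)$ be its Hilbert series.

\begin{proposition}\label{prop:table}
For the shelf $X$ of a table,
\[
	(1-|X|t)\,P_X(t)=\frac{1+t}{t}\cdot\frac{Q(t)}{D(t)}-\frac{|Y_0|}{t}+|Y_1|.
\]
\end{proposition}

\begin{proof}
Since $Y\star X\subset Y$, the space $kY$ is a module over $X$. Its complex is contracted by $\kappa(y\otimes w)=y\otimes yw$, because \eqref{eq:leibniz} gives
\[
	\partial(y\otimes yw)=(y\star y)\otimes w-\sum_{x\in X}(y\star x)\otimes(y\star x)\,\partial_xw
	=y\otimes w-\kappa\,\partial(y\otimes w).
\]
Let $N$ be the kernel of the module map $kY\to k$ that sends each $y$ to $1$. The long exact sequence gives
\[
	\Hr_n(X;k)=H_{n+1}(k)\cong H_n(N).
\]
The module $N$ has the basis $y-o$, $y\in Y_0\cup Y_1$. Elements of $Y$ and of $Z\setminus W$ act on it as zero, so it is supported on $W$.

The operators $\partial_z$, $z\in W$, generate the same algebra $\D$ whether they act on the tensor algebra of $kX$ or on that of $kZ$. Indeed, they take a word containing a letter of $Y$ to a combination of such words. So a product of $n$ of them kills every such word of length $n$. If an element of degree $n$ also kills all words in $Z^n$, it is zero by Lemma~\ref{lem:faithful}.

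We can now apply Corollary~\ref{cor:series} to $N$ and $W$. The differential of $C^W(N)$ vanishes on $kY_1\otimes\D^\vee$, and elsewhere it consists of the maps
\[
	kY_0\otimes\D_n^*\longrightarrow kY_1\otimes\D_{n-1}^*,\qquad
	y\otimes\varphi\longmapsto\sum_{z:\ \theta(y,z)\neq o}\theta(y,z)\otimes\partial_z\varphi.
\]
The transpose of this map is the degree $n$ part of the presentation of $Q$. So the kernel has dimension $\dim Q_n$. The cokernel, which lies in homological degree $n-1$, has dimension $|Y_1|\dim\D_{n-1}-|Y_0|\dim\D_n+\dim Q_n$. Therefore
\[
	\eta(t)=Q(t)+|Y_1|\,D(t)+t^{-1}\big(Q(t)-|Y_0|\,D(t)\big),
\]
and it remains to divide by $D(t)$.
\end{proof}

A first consequence is that the Nichols algebra of any shelf is visible in the Betti numbers of another one.

\begin{theorem}\label{thm:nichols}
Let $Z$ be a shelf with $r$ elements, and let $B_Z(t)$ be the Hilbert series of its Nichols algebra. There is a shelf $X$ with $2r+2$ elements, which is a spindle if $Z$ is, such that over every field
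\[
	P_X(t)=\frac{1}{t\,\big(1-(2r+2)t\big)}\left(\frac{1+t}{B_Z(t)}-1+rt\right).
\]
\end{theorem}

\begin{proof}
Let $Y_0=\{y\}$, let $Y_1$ be a copy of $Z$, and let $\theta(y,z)$ be the copy of $z$. With $W=Z$ we have $Q=k$ and $D(t)=B_Z(t)$.
\end{proof}

\begin{corollary}\label{cor:six}
There is a spindle with six elements such that $\rk\Hr_{n+1}=6\rk\Hr_n+(-1)^n$ for all $n\geqslant0$. There is a spindle with eight elements such that $\rk\Hr^N_{n+1}=7\rk\Hr^N_n+(-1)^n$ for all $n\geqslant1$. Thus both growth conjectures are false.
\end{corollary}

\begin{proof}
Let $Z$ be the trivial spindle, $z\star z'=z$, with $r$ elements. Then $\Omega_n$ is the usual antisymmetrizer, and $B_Z(t)=(1+t)^r$ over every field. For $r=2$, Theorem~\ref{thm:nichols} gives
\[
	(1-6t)\,P_X(t)=\frac{1+2t}{1+t}=1+t-t^2+t^3-\cdots.
\]
For $r=3$, Theorem~\ref{thm:nichols} and \eqref{eq:normalized} give
\[
	(1-7t)\,P^N_X(t)=\frac{1+5t+3t^2}{1+t}=1+4t-t^2+t^3-\cdots.\qedhere
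\]
\end{proof}

\begin{example}
Here is the spindle with six elements, with $x\star y$ in row $x$ and column $y$:
\[
\begin{array}{c|cccccc}
	\star&1&2&3&4&5&6\\\hline
	1&1&1&3&4&5&6\\
	2&2&2&3&4&5&6\\
	3&4&5&3&4&5&6\\
	4&6&6&3&4&5&6\\
	5&6&6&3&4&5&6\\
	6&6&6&3&4&5&6
\end{array}
\]
Its Betti numbers are the same over all fields, so $\Hr_n$ is free abelian. Its rank is $\big(8\cdot6^n-(-1)^n\big)/7$, which gives $1,7,41,247,\dots$.
\end{example}

\section{Spindles from graded rings}\label{sec:rings}

We now choose $Z$ so that $\D$ contains two free algebras that commute up to sign. They will play the roles of left and right multiplication in a ring. Fix $g\geqslant1$, and let $Z$ be the union of the four \emph{blocks}
\[
	\{a_0,\dots,a_g\},\qquad\{b_0,\dots,b_g\},\qquad\{c_1\},\qquad\{c_2\}.
\]
Put $x\star y=y$ if $x$ and $y$ lie in the same block, and $x\star y=x$ otherwise. This is a spindle. Indeed, $x\star y$ always lies in the block of $x$, and both $(x\star y)\star z$ and $(x\star z)\star(y\star z)$ equal $z$ if $x$ and $z$ share a block, and equal $x\star y$ if they do not.

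Take $W=Z\setminus\{a_0,b_0\}$, and denote the generator $\partial_z$ of $\D$ simply by $z$ where no confusion can arise. Let
\[
	G=k\langle a_1,\dots,a_g,b_1,\dots,b_g\rangle/(a_ib_j+b_ja_i).
\]
The products of a word in the $a_i$ with a word in the $b_j$ form a basis of $G$. So $G$ has Hilbert series $(1-gt)^{-2}$, and right multiplication by a generator is injective.

\begin{lemma}\label{lem:blocks}
In $\D$, generators from different blocks anticommute and $c_1^2=c_2^2=0$. These are defining relations. Thus $\D=G\oplus Gc_1\oplus Gc_2\oplus Gc_1c_2$ and $D(t)=(1+t)^2(1-gt)^{-2}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:faithful} it suffices to check the relations on $T_2$, where
\[
	\partial_u\partial_z(xy)=\delta_z(x)\,\delta_u(y)-\delta_u(x\star z)\,\delta_z(y).
\]
If $u$ and $z$ lie in different blocks, or if $u=z=c_i$, then $\delta_u(x\star z)=\delta_u(x)$. The relations follow.

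Hence $\D$ is spanned by the monomials
\[
	\partial_{c_2}^{\,\epsilon_2}\,\partial_{c_1}^{\,\epsilon_1}\,\partial_{b_{j_q}}\cdots\partial_{b_{j_1}}\,\partial_{a_{i_p}}\cdots\partial_{a_{i_1}},\qquad\epsilon_1,\epsilon_2\in\{0,1\}.
\]
To see that they are independent, put $\bar a_i=a_i-a_0$ and $\bar b_j=b_j-b_0$, and evaluate them on the tensors
\[
	\bar a_{i_1}\cdots\bar a_{i_p}\,\bar b_{j_1}\cdots\bar b_{j_q}\,c_1^{\epsilon_1}c_2^{\epsilon_2}
\]
of the same degree. The operator $\partial_z$ lowers by one the number of letters from the block of $z$ and preserves the other three numbers. So the value is zero unless $p,q,\epsilon_1,\epsilon_2$ agree. Since $\bar a_i\star a_{i'}=0$, formula \eqref{eq:leibniz} gives $\partial_{a_{i'}}(\bar a_iw)=\delta_{ii'}w$ for $i,i'\geqslant1$, and the same holds for the $b_j$. Thus the evaluation matrix is the identity.
\end{proof}

A \emph{linear presentation} consists of finitely many generators $u_i$ of degree zero and a finite nonempty list of relations. Each relation is a nonempty sum of terms $\pm z\,u_i$, where $z\in\{a_1,\dots,a_g,b_1,\dots,b_g\}$ and terms may be repeated. Over each field $k$ it defines a graded left $G$-module $L$, with Hilbert series $L(t)$.

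A table is more restrictive: it allows only plus signs, and each product $zy$ may occur only once in the whole list of relations. The generators $c_1$ and $c_2$ let us get around this by making signed copies of the $u_i$.

\begin{lemma}\label{lem:copy}
From a linear presentation one can construct a table over $Z$, with $\theta(y,z)=o$ for $z\notin W$, and a polynomial $f_0\in\Z[t]$ such that over every field
\[
	Q(t)=t^2L(t)+\frac{f_0(t)}{(1-gt)^2}.
\]
\end{lemma}

\begin{proof}
Let $R_1,\dots,R_J$ be the relations, and number all their terms by $\nu=1,\dots,\ell$. Let $Y_0$ consist of symbols $y_{i,s}$, one for each generator $u_i$ and each $s=1,\dots,3\ell$. If the $\nu$-th term is $\pm z\,u_i$, choose $s(\nu)\in\{3\nu-2,3\nu-1\}$ so that $(-1)^{s(\nu)}$ is its sign, and replace the term by $z\,y_{i,s(\nu)}$. This turns $R_j$ into a relation $R_j'$. Note that any two of the numbers $s(\nu)$ differ by at least two. For all $i$ and all $s<3\ell$ add the relation
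\[
	c_1\,y_{i,s}+c_1\,y_{i,s+1}\quad(s\text{ odd}),\qquad	c_2\,y_{i,s}+c_2\,y_{i,s+1}\quad(s\text{ even}).
\]
Each product $zy$ now occurs at most once. Let $Y_1$ be the set of all these relations. Let $\theta(y,z)$ be the relation in which $zy$ occurs, or $o$ if there is none.

The relations are homogeneous in $c_1$ and in $c_2$. So $Q$ is a direct sum of four pieces $Q_I$, $I\subset\{1,2\}$, where $Q_I$ has degree one in $c_r$ for $r\in I$ and degree zero in $c_r$ otherwise. By Lemma~\ref{lem:blocks}, after a shift of degree by $|I|$, the piece $Q_I$ is a $G$-module with generators $Y_0$. Its relations are the $R'_j$ together with $y_{i,s}+y_{i,s+1}$ for those $s$ that are attached to some $c_r$ with $r\in I$.

For $I=\{1,2\}$ the latter relations allow us to write $y_{i,s}=(-1)^su_i$. Then $R_j'$ becomes $R_j$, and the piece contributes $t^2L(t)$.

For the other three sets $I$, the latter relations only identify, up to sign, some disjoint pairs of adjacent generators. They leave a free $G$-module, whose rank $n_I$ does not depend on $k$. The $\ell$ terms of $R'_1,\dots,R'_J$ still involve $\ell$ different basis elements, because no two of the $s(\nu)$ are adjacent. Right multiplication by a generator of $G$ is injective, so the $R_j'$ are linearly independent over $G$. The piece therefore contributes $t^{|I|}(n_I-Jt)(1-gt)^{-2}$.
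\end{proof}

\begin{theorem}\label{thm:universal}
Let $A$ be a graded ring given by $g$ generators of degree one and finitely many relations of degree $e\geqslant2$. One can construct a spindle $X$ with $m>g$ elements and a Laurent polynomial $f\in\Z[t^{\pm1}]$ such that for every field $k$
\begin{equation}\label{eq:universal}
	P_X(t)=\frac{t^{2-e}(1-gt)^2A_k(t)+f(t)}{(1+t)(1-mt)},
\end{equation}
where $A_k(t)$ is the Hilbert series of $A\otimes k$.
\end{theorem}

\begin{proof}
Call the generators $x_1,\dots,x_g$. Let $L$ be the part of $A\otimes k$ in degrees at least $e-1$, regraded to start in degree zero. Its Hilbert series is
\[
	L(t)=t^{1-e}\Big(A_k(t)-\sum_{n<e-1}g^nt^n\Big).
\]
It is a $G$-module, with $a_i\cdot w=x_iw$ and $b_j\cdot w=(-1)^{|w|}wx_j$, where $|w|$ is the degree in $A$. We claim that $L$ has the following linear presentation. There is a generator $u_w$ for each word $w$ of length $e-1$, and the relations are
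\begin{enumerate}
	\item[(i)] $a_iu_w-(-1)^{e-1}b_ju_{w'}$, whenever $x_iw$ and $w'x_j$ are the same word;
	\item[(ii)] $\sum\gamma_{i,w}\,a_iu_w$, for each nonzero defining relation $\sum\gamma_{i,w}\,x_iw$ of $A$.
\end{enumerate}
Relations (i) and anticommutativity let us eliminate the $b_j$ one at a time. So the module defined by (i) is spanned by the elements $a_{i_1}\cdots a_{i_n}u_w$. These map bijectively to the words of length at least $e-1$ in the free algebra $k\langle x_1,\dots,x_g\rangle$. Hence (i) presents this truncation of the free algebra. In it the elements (ii) generate the two-sided ideal of relations of $A\otimes k$, which proves the claim.

Let $X$ be the spindle of the table given by Lemma~\ref{lem:copy}. Proposition~\ref{prop:table} and Lemma~\ref{lem:blocks} yield
\[
	(1-mt)\,P_X(t)=\frac{t^2(1-gt)^2L(t)+f_0(t)}{t\,(1+t)}-\frac{|Y_0|}{t}+|Y_1|.
\]
Substituting the formula for $L(t)$ gives \eqref{eq:universal}.
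\end{proof}

\begin{corollary}\label{cor:wild}
\leavevmode
\begin{enumerate}
	\item There is a finite spindle $X$ for which $c(X;\Q)=\lim\rk H_n(X)/|X|^n$ is transcendental. Its Betti numbers satisfy no linear recurrence with polynomial coefficients.
	\item There is a finite spindle whose homology has $p$-torsion for every prime $p$.
	\item No algorithm decides, given a finite spindle $X$ and a rational function, whether this function is the Poincar\'e series of $X$ over $\Q$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Take
\[
	A=\Z\langle x,y\rangle\big/\big([x,[x,[x,y]]],\ [y,[y,[y,x]]]\big).
\]
By the Gabber--Kac theorem \cite[Theorem~9.11]{Kac}, $A\otimes\Q$ is the enveloping algebra of the positive part of the affine Lie algebra of type $A_1^{(1)}$. This Lie algebra has dimension two in each odd degree and one in each positive even degree. The Poincar\'e--Birkhoff--Witt theorem and the Jacobi triple product give
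\[
	\frac1{A_\Q(t)}=\prod_{n\geqslant1}(1-t^{2n-1})^2(1-t^{2n})=\vartheta(-t),\qquad
	\vartheta(q)=\sum_{n\in\Z}q^{n^2}.
\]
By \eqref{eq:universal}, $c(X;\Q)=\alpha+\beta/\vartheta(-1/m)$ with $\alpha,\beta\in\Q$, and $\beta\neq0$ because $m>g$. The number $\vartheta(q)$ is transcendental for every algebraic $q$ with $0<|q|<1$ \cite{DNNS}, so $c(X;\Q)$ is transcendental.

If the Betti numbers satisfied a linear recurrence with polynomial coefficients, then $P_X$ would solve a linear differential equation over $\mathbb C(t)$, and so would $A_\Q$. Then $\vartheta$ would continue analytically across most points of the unit circle. But that circle is a natural boundary of $\vartheta$, by the Fabry gap theorem.

(2) Let $\Lambda=\Z\langle x,y\rangle/(xy-yx-y^2)$, and take
\[
	A=\Z\langle u,v,x,y\rangle/(xy-yx-y^2,\ ux,\ xv).
\]
The words $uwv$, with $w$ a word in $x$ and $y$, span a direct summand of $A$ isomorphic to $\Lambda/(x\Lambda+\Lambda x)$. The ring $\Lambda$ has the basis $y^ix^j$, and $xy^i=y^ix+iy^{i+1}$. So this quotient is $\Z/i$ in degree $i+1$. Thus $A_{\F_p}(t)\neq A_\Q(t)$ for every prime $p$. By \eqref{eq:universal}, the homology of $X$ has different dimensions over $\F_p$ and over $\Q$, so it has $p$-torsion.

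(3) Anick \cite{Ani} proved that no algorithm decides whether a $\Q$-algebra given by $g$ generators of degree one and $r$ quadratic relations has Hilbert series $(1-gt+rt^2)^{-1}$. After clearing denominators in the relations, Theorem~\ref{thm:universal} turns this into a question of the stated form.
\end{proof}

By Theorem~\ref{thm:torsion}, the spindle in (2) has, for each prime $p$, a number of $p$-primary summands asymptotic to a positive multiple of $|X|^n$.

\appendix
\section{Positive braids}\label{sec:braids}

Here we prove Lemma~\ref{lem:faithful}. The computation is the usual factorization of the quantum symmetrizer. We include it to make clear that it never inverts $\sigma$.

Work in $\Sym_N$, acting on $T_N$ through the operators $[\pi]$. We have $[\pi\pi']=[\pi][\pi']$ whenever the lengths of $\pi$ and $\pi'$ add. For standard parabolic subgroups $\Gamma\subset\Gamma'$, let $[\Gamma\backslash\Gamma']$ be the sum of $[\pi]$ over the shortest representatives $\pi$ of the cosets $\Gamma\pi\subset\Gamma'$. Suppose $\Gamma\subset\Gamma'\subset\Gamma''$. Each shortest representative for $\Gamma\backslash\Gamma''$ is uniquely the product of one for $\Gamma\backslash\Gamma'$ and one for $\Gamma'\backslash\Gamma''$, and the lengths add. Hence
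\begin{equation}\label{eq:cosets}
	[\Gamma\backslash\Gamma'']=[\Gamma\backslash\Gamma']\,[\Gamma'\backslash\Gamma''].
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:faithful}]
Elements of $\D_n$ vanish on $T_N$ for $N<n$, so let $N\geqslant n$. Let $\Gamma_j\subset\Sym_N$ be the subgroup that fixes $1,\dots,j$. The shortest representatives for $\Gamma_{j+1}\backslash\Gamma_j$ are $1$, $s_{j+1}$, $s_{j+1}s_{j+2}$, and so on. Thus $[\Gamma_{j+1}\backslash\Gamma_j]=\id^{\otimes j}\otimes U_{N-j}$. Applying \eqref{eq:cosets} to the chain $\Gamma_n\subset\dots\subset\Gamma_0$, and then to $\Gamma_n\subset\Sym_n\times\Gamma_n\subset\Gamma_0$, we obtain
\[
	(\id^{\otimes(n-1)}\otimes U_{N-n+1})\cdots(\id\otimes U_{N-1})\,U_N=[\Gamma_n\backslash\Gamma_0]=(\Omega_n\otimes\id)\,\Delta,
\]
where $\Delta=[(\Sym_n\times\Gamma_n)\backslash\Gamma_0]$. Therefore, on $T_N$,
\[
	\partial_{\lambda_n}\cdots\partial_{\lambda_1}=\big((\lambda_1\otimes\dots\otimes\lambda_n)\,\Omega_n\otimes\id\big)\,\Delta.
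\]
For $N=n$ we have $\Delta=\id$, and this gives the second claim of the lemma. It also shows that every $d\in\D_n$ acts on $T_N$ as $(d|_{T_n}\otimes\id)\,\Delta$, which gives the first.
\end{proof}

\begin{thebibliography}{DNNS}

\bibitem[AS]{AS} N.~Andruskiewitsch, H.-J.~Schneider, \emph{Pointed Hopf algebras}, in: New directions in Hopf algebras, MSRI Publ. 43, Cambridge Univ. Press, 2002, 1--68.

\bibitem[Ani]{Ani} D.~J.~Anick, \emph{Diophantine equations, Hilbert series, and undecidable spaces}, Ann. of Math. 122 (1985), 87--112.

\bibitem[Aus]{Aus} T.~Austin, \emph{Rational group ring elements with kernels having irrational dimension}, Proc. London Math. Soc. 107 (2013), 1424--1448.

\bibitem[CPP]{CPP} A.~S.~Crans, J.~H.~Przytycki, K.~K.~Putyra, \emph{Torsion in one-term distributive homology}, Fund. Math. 225 (2014), 75--94.

\bibitem[DNNS]{DNNS} D.~Duverney, Ke.~Nishioka, Ku.~Nishioka, I.~Shiokawa, \emph{Transcendence of Jacobi's theta series}, Proc. Japan Acad. Ser. A 72 (1996), 202--203.

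\bibitem[ETW]{ETW} J.~S.~Ellenberg, T.~Tran, C.~Westerland, \emph{Fox--Neuwirth--Fuks cells, quantum shuffle algebras, and Malle's conjecture for function fields}, arXiv:1701.04541.

\bibitem[EG]{EG} P.~Etingof, M.~Gra\~na, \emph{On rack cohomology}, J. Pure Appl. Algebra 177 (2003), 49--59.

\bibitem[Gra]{Gra} \L.~Grabowski, \emph{On Turing dynamical systems and the Atiyah problem}, Invent. Math. 198 (2014), 27--69.

\bibitem[Kac]{Kac} V.~G.~Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge Univ. Press, 1990.

\bibitem[Kha]{Kha} V.~K.~Kharchenko, \emph{Constants of coordinate differential calculi defined by Yang--Baxter operators}, J. Algebra 267 (2003), 96--129.

\bibitem[Leb]{Leb} V.~Lebed, \emph{Homologies of algebraic structures via braidings and quantum shuffles}, J. Algebra 391 (2013), 152--192.

\bibitem[MM]{MM} J.~W.~Milnor, J.~C.~Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. 81 (1965), 211--264.

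\bibitem[Pr1]{Prz1} J.~H.~Przytycki, \emph{Distributivity versus associativity in the homology theory of algebraic structures}, Demonstratio Math. 44 (2011), 823--869.

\bibitem[Pr2]{Prz2} J.~H.~Przytycki, \emph{Knots and distributive homology: from arc colorings to Yang--Baxter homology}, in: New ideas in low dimensional topology, World Scientific, 2015, 413--488.

\bibitem[PP]{PP} J.~H.~Przytycki, K.~K.~Putyra, \emph{The degenerate distributive complex is degenerate}, Eur. J. Math. 2 (2016), 993--1012. Theorem numbers refer to the arXiv version.

\bibitem[PS]{PS} J.~H.~Przytycki, A.~S.~Sikora, \emph{Distributive products and their homology}, Comm. Algebra 42 (2014), 1258--1269.

\bibitem[SF]{SF} A.~Saki, U.~Faghihi, \emph{The inner group order annihilates torsion in the rack homology of a finite connected quandle}, arXiv:2612.00914.

\bibitem[TWZ]{TWZ} Y.~Tian, X.~Wang, Y.~Zhang, \emph{Homology of Yang--Baxter modules}, arXiv:2505.03465.

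\end{thebibliography}

\end{document}
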